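\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\DeclareMathOperator{\lc}{lc}

\title[The complexity of counting real roots]{The multiplicative complexity of counting the real roots of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an algebraic computation tree that decides whether a real polynomial of even degree $n$ has a real root needs at least $\log_2((n/2)!)$ multiplications, divisions and square roots, even if linear operations and sign tests are free. This determines the multiplicative complexity of real root counting, which is $\Theta(n \log n)$. Lower bounds of the same order hold for real-rootedness, Hurwitz and Schur stability, and positive definiteness of Hankel matrices. We extend them to randomized trees without square roots.
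\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Finding the number of real roots of a polynomial $P \in \R[X]$ from its coefficients is one of the oldest computational tasks in algebra. Sturm's theorem reduces it to the Euclidean algorithm for $P$ and $P'$, and the stability criterion of Routh and Hurwitz works in the same way. With the fast Euclidean algorithm of Knuth and Sch\"onhage, these methods use $O(n \log n)$ nonscalar multiplications and divisions for polynomials of degree $n$ \cite{schoenhage, strassen83, LR01}.

In \cite{strassen83}, V. Strassen proves that this order is optimal for computing the quotients of the Euclidean algorithm. T. Lickteig and M.-F. Roy \cite{LR96} obtain semialgebraic lower bounds for the quotients and for determining signs of the remainders. These results concern the intermediate data of Sturm's method. They leave the question of whether the number of real roots can be found faster by some other method, and to our knowledge no superlinear lower bound was known for this problem. One difficulty is that the monic polynomials without real roots form an open convex set, so its Betti numbers give nothing in the topological bounds of \cite{benor, yao, GV}. Nor is it a polyhedron with many faces, as required in \cite{GKV}. In Section \ref{section:main} we answer the question: already deciding whether there is a real root takes $\frac n2 \log_2 n - O(n)$ nonscalar operations for even $n$. The proof applies also to real-rootedness, to stability and to Hankel matrices.

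Near the square of a polynomial with $m$ distinct real roots, the set of positive polynomials looks like an orthant with $m$ walls. Recognizing an orthant takes $m$ sign tests \cite{rabin, MPR}, and in general no multiplications. Here, however, the walls are conjugate over the field in which the algorithm computes. As in the work of C. Scheiderer on sums of squares over $\Q$ \cite{scheiderer}, a condition forced by positivity is then forced together with all its Galois conjugates. There are $m!$ of these, and Strassen's degree bound \cite{strassen73} turns this number into a lower bound.

A stronger question is whether random choices can help. They do reduce the number of sign tests for an orthant to a power of $\log m$, as shown by D. Grigoriev, M. Karpinski and R. Smolensky \cite{GKS}. In Section \ref{section:random} we prove, by a different argument, that a randomized tree without square roots still needs $\Omega(n \log n)$ multiplications and divisions.

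\section{Computation trees}
\label{section:trees}

We begin with the model of computation and the facts about it that we need. General references are \cite{BCS} for complexity and \cite{BCR, EP} for ordered and valued fields.

Let $K$ be a subfield of $\R$. A \emph{computation tree over $K$} is a finite rooted tree that processes an input $x \in \R^N$. By a \emph{value} we mean a coordinate of the input or the result of an earlier node on the current path. Each inner node is of one of the following kinds.
\begin{itemize}
\item A \emph{linear node} computes an affine combination of values, with coefficients in $K$.
\item A \emph{nonscalar node} computes the product or the quotient of two values, or the nonnegative square root of a value.
\item A \emph{test node} branches three ways according to the sign of a value.
\end{itemize}
The leaves carry the answers. No input may lead to a division by zero or to the square root of a negative number. The tree \emph{decides} $S \subset \R^N$ if it accepts exactly the points of $S$. Its \emph{cost} is the largest number of nonscalar nodes on a path. Linear nodes and tests are not charged, so a lower bound for the cost is also a lower bound for the depth of the trees in \cite{benor}. When $K$ is not mentioned, all real constants are allowed.

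A tree can be run on inputs from any real closed field containing $\R$. Its behavior is described by first order formulas with real parameters. By the Tarski--Seidenberg transfer principle, any first order statement about this behavior that holds over $\R$ holds over the larger field as well.

We will use the field $\HH$ of Hahn series $a = \sum_{e \in \R} a_e t^e$, with real coefficients and well-ordered support. For $a \neq 0$, let $v(a)$ be the least exponent in $a$ and $\lc(a)$ its coefficient. The field $\HH$ is real closed, and $a > 0$ if and only if $\lc(a) > 0$. The \emph{residue} of a series with no negative exponents is its constant term. The residues of such series in a subfield $F \subset \HH$ form a subfield of $\R$, the \emph{residue field} of $F$.

The Cauchy index of a real rational function is its number of jumps from $-\infty$ to $+\infty$ along the real line, minus its number of jumps from $+\infty$ to $-\infty$. By Sturm's theorem it is determined by the degrees and the signs of the leading coefficients of the Euclidean quotients. This gives the following upper bound.

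\begin{theorem}[\cite{strassen83}, see also \cite{LR01}]
\label{thm:upper}
The Euclidean quotients of two polynomials of degree at most $n$, and hence the Cauchy index of their ratio, can be computed by a tree over $\Q$ of cost $O(n \log n)$ without square roots.
\end{theorem}

The number of distinct real roots of $P$ is the Cauchy index of $P'/P$. Whether all roots of $P$ lie in the open left half-plane is also decided by a single Cauchy index \cite[Chapter XV]{gantmacher}.

For the lower bound we use B\'ezout's inequality in the following form.

\begin{theorem}[{see \cite[Chapter 8]{BCS}}]
\label{thm:bezout}
Over an algebraically closed field, a system of $s$ equations of degree at most $2$ and any number of affine equations has at most $2^s$ isolated solutions.
\end{theorem}

\section{Main argument}
\label{section:main}

The argument has two parts. The first is a lower bound for trees over a field $K$ that recognize an orthant whose walls are conjugate over $K$. The second produces such orthants in spaces of polynomials. We then choose the orthant in general position with respect to the constants of a given tree.

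\subsection{A corner with conjugate walls}
\label{section:corner}

Let $K \subset \R$ be a field and let $Q \in K[X]$ be monic of degree $m \ge 1$, with distinct real roots $\alpha_1, \dots, \alpha_m$. Let $E = K(\alpha_1, \dots, \alpha_m)$ and $G = \operatorname{Gal}(E/K)$. For $u = (u_1, \dots, u_m)$ we put
$$
z_i = z_i(u) = u_1 + u_2 \alpha_i + \dots + u_m \alpha_i^{m-1}, \qquad 1 \le i \le m.
$$
These linear forms are coordinates on $\R^m$, and $G$ permutes them. We will often use that a polynomial in $u$ and the $\alpha_i$, with rational coefficients and symmetric in the $\alpha_i$, belongs to $K[u]$.

\begin{defn}
A set $S \subset \R^N$ has a \emph{corner of type $Q$ over $K$} if there are an affine map $\varphi : \R^m \to \R^N$ with coefficients in $K$ and a real number $\delta > 0$ such that, for all $u \in \R^m$ with
\begin{equation}
\label{eq:region}
\max_i z_i^2 < \delta \min_i |z_i|,
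\end{equation}
we have $\varphi(u) \in S$ if and only if $z_1, \dots, z_m > 0$.
\end{defn}

Condition \eqref{eq:region} keeps $u$ close to the origin and not too close to the hyperplanes $z_i = 0$, so the walls of $S$ may be curved.

\begin{proposition}
\label{prop:corner}
If $S$ has a corner of type $Q$ over $K$, then every tree over $K$ that decides $S$ has cost at least $\log_2 |G|$.
\end{proposition}

Computing $\varphi$ is free. We may therefore start from a tree over $K$ with input $u$ that, whenever \eqref{eq:region} holds, accepts if and only if all the $z_i$ are positive. By transfer, it has the same property over every real closed field containing $\R$.

We will follow a single path of this tree. Fix real numbers
\begin{equation}
\label{eq:weights}
1 < w_1 < \dots < w_m < 2, \qquad \text{linearly independent over } \Q,
\end{equation}
and let $u \in \HH^m$ be the point with $z_i(u) = t^{w_i}$. Distinct monomials in the $z_i$ have distinct valuations, so the coordinates of $u$ are algebraically independent over $\R$. Since $2w_i > w_j$ for all $i, j$, the point $u$ satisfies \eqref{eq:region}, and it is accepted.

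Let $c = (c_1, \dots, c_s)$ be the results of the nonscalar nodes on the path of $u$, and let $F = K(u, c) \subset \HH$. Every value on the path is an affine combination of $u$ and $c$ with coefficients in $K$. We have to prove that $2^s \ge |G|$.

The first step is to show that the path determines $m$ independent signs. Reading the signs of test functions from their leading terms is a technique of \cite{GKS}. To allow square roots, we carry it out with the orderings of the Baer--Krull theorem \cite{EP}.

\begin{lemma}
\label{lemma:signs}
There are nonzero values $b_1, \dots, b_m$ on the path such that $v(b_1), \dots, v(b_m)$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Let $L = \R(u, c) \subset \HH$ and $\Lambda = v(L^*)$. We first find generators of $\Lambda$. The group $v(\R(u)^*)$ is $\Z w_1 + \dots + \Z w_m$, and $L$ is obtained from $\R(u)$ by adjoining the results of the square root nodes one at a time. Consider one step $L' \subset L'(r)$ with $r^2 \in L'$ and $r \neq 0$, and a nonzero element $a + br$ with $a, b \in L'$. If the leading terms of $a$ and $br$ do not cancel, then $v(a + br)$ equals $v(a)$ or $v(b) + v(r)$. If they cancel, then $v(a - br) = v(a)$, and
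$$
v(a + br) = v(a^2 - b^2r^2) - v(a) \in v(L'^*).
$$
So this step adds only the generator $v(r)$, and $2v(r) \in v(L'^*)$. It follows that $\Lambda$ is free abelian of rank $m$, and that it is generated by the $w_i$ and the valuations of the nonzero square roots on the path.

Let $B$ be the set of nonzero values on the path that are tested or are results of square root nodes. We claim that a homomorphism $\chi : \Lambda \to \{\pm 1\}$ that is trivial on $v(B)$ is trivial. Define
$$
a >_\chi 0 \quad \Longleftrightarrow \quad \chi(v(a)) \lc(a) > 0, \qquad a \in L^*.
$$
This is an ordering of $L$ extending that of $\R$. Indeed, exactly one of $\pm a$ is positive, products of positive elements are positive, and the leading terms of two positive elements cannot cancel, so their sum is positive.

We run the tree on $u$ in the real closure of $(L, >_\chi)$. The elements of $B$ have the same signs there as in $\HH$. By induction along the path, every square root node returns the same element of $L$ as before and every test has the same outcome. Hence $u$ is accepted. Moreover \eqref{eq:region} holds for $>_\chi$, because subtracting $z_i^2$ from $\pm\delta z_j$ does not change its leading term. Therefore $z_i >_\chi 0$, that is, $\chi(w_i) = 1$, for all $i$. As $B$ contains the nonzero square roots, $\chi$ is trivial on all our generators of $\Lambda$. This proves the claim.

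The claim says that $v(B)$ spans $\Lambda/2\Lambda \cong (\Z/2)^m$. Choose $b_1, \dots, b_m \in B$ whose valuations give a basis of this space. Their coordinate matrix in a basis of $\Lambda$ has odd determinant, so they are linearly independent over $\Q$.
\end{proof}

Put $b = (b_1, \dots, b_m)$. We now bound the degree $[F : K(b)]$ from both sides.

\begin{lemma}
\label{lemma:lower}
The elements $b_1, \dots, b_m$ are algebraically independent over $K$, the extension $F/K(b)$ is finite, and $[F : K(b)] \ge |G|$.
\end{lemma}

\begin{proof}
Distinct monomials in the $b_i$ have distinct valuations. Hence the leading term of a nonzero polynomial in $b$ over $K$ comes from exactly one of its monomials. This proves the algebraic independence. If a quotient of two such polynomials has valuation $0$, then the same monomial gives the leading term of both, and the residue is the ratio of its two coefficients. So the residue field of $K(b)$ is $K$. The field $F$ is finite over $K(u)$, so it is finitely generated of transcendence degree $m$ over $K$, and therefore finite over $K(b)$.

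We show next that the residue field of $F$ contains $E$. Take $\gamma \in \Q$ with $Q(\gamma) \neq 0$, and for $1 \le j \le m$ set
$$
p_j = \sum_{|I| = j} \, \prod_{i \in I} z_i, \qquad
q_j = \sum_{|I| = j} \, \prod_{i \in I} (\alpha_i - \gamma) z_i,
$$
where $I$ runs over subsets of $\{1, \dots, m\}$. By symmetry, $p_j, q_j \in K[u] \subset F$. By \eqref{eq:weights}, the term with $I = \{1, \dots, j\}$ has smaller valuation than all the others. Thus $q_j/p_j$ has residue $(\alpha_1 - \gamma) \cdots (\alpha_j - \gamma)$. Taking ratios of these residues, we find every $\alpha_j$ in the residue field of $F$.

Choose $|G|$ elements of $F$ whose residues form a basis of $E$ over $K$. They are linearly independent over $K(b)$. Otherwise, dividing a nontrivial relation by a coefficient of least valuation and taking residues, we would get a nontrivial relation over $K$ among the elements of this basis.
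\end{proof}

The upper bound is the degree bound of \cite{strassen73}, applied to our path.

\begin{lemma}
\label{lemma:upper}
We have $[F : K(b)] \le 2^s$.
\end{lemma}

\begin{proof}
Take unknowns $U = (U_1, \dots, U_m)$ and $C = (C_1, \dots, C_s)$. According to its kind, the $j$th nonscalar node gives one of the equations
$$
C_j = A_j B_j, \qquad C_j B_j = A_j, \qquad C_j^2 = A_j,
$$
where $A_j$ and $B_j$ are affine forms over $K$ in $U, C_1, \dots, C_{j-1}$. Write $b_i = \beta_i(u, c)$ with $\beta_i$ affine over $K$, and add the equations $\beta_i(U, C) = b_i$. We consider this system over an algebraic closure $\Omega$ of $K(b)$. Let $W$ be the open subset of its solution set on which $B_j \neq 0$ for all division nodes $j$.

Let $(u', c')$ be a point of $W$ with coordinates in any extension field of $\Omega$. Then $c'$ is algebraic over $K(u')$, so $K(u', c')$ has transcendence degree at most $m$ over $K$. This field contains $K(b)$, and so it is algebraic over $K(b)$. Hence $W$ has no component of positive dimension, and all its points are isolated solutions of the system. By Theorem \ref{thm:bezout}, $|W| \le 2^s$.

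There are $[F : K(b)]$ embeddings of $F$ into $\Omega$ over $K(b)$. Each sends $(u, c)$ to a point of $W$, and these points are distinct because $u$ and $c$ generate $F$.
\end{proof}

Lemmas \ref{lemma:lower} and \ref{lemma:upper} give $2^s \ge |G|$, which proves Proposition \ref{prop:corner}.

\begin{remark}
Take $K = \Q$ and $Q$ irreducible. For $u \in \Q^m$, the conditions $z_i(u) > 0$ say that the element $z_1(u)$ of the totally real field $\Q(\alpha_1)$ is totally positive. With real constants this is decided at cost $0$. With rational constants the cost is at least $\log_2 |G|$, even if the tree only has to work on $\Q^m$. Indeed, the real inputs on which such a tree fails form a semialgebraic set with empty interior, which lies in the zero set of a nonzero real polynomial. The proof above ran the tree only on points with algebraically independent coordinates over $\R$, so it still applies.
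\end{remark}

\subsection{Corners in spaces of polynomials}
\label{section:examples}

We identify the monic real polynomials of degree $n$ with $\R^n$, and the Hankel matrices $(h_{j+l})_{0 \le j, l < n}$ with $\R^{2n-1}$. For $n \ge 2$ we consider the following sets, each with an associated number $m$.
\begin{enumerate}[label=(\alph*)]
\item The monic polynomials of degree $n$ with exactly $r$ real roots, where $0 \le r \le n$ and $r \equiv n \pmod 2$. The roots may be counted with or without multiplicity. Here $m = \max\{\lfloor r/2 \rfloor, (n-r)/2\}$.
\item For $n$ even, the monic polynomials of degree $n$ that are positive on $\R$, or those that are nonnegative on $\R$. Here $m = n/2$.
\item The monic polynomials of degree $n$ with all roots in the open left half-plane (Hurwitz stable), or those with all roots in the open unit disc (Schur stable). Here $m = \lfloor n/2 \rfloor$.
\item The positive definite $n \times n$ Hankel matrices. Here $m = n$.
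\end{enumerate}
In all cases $m \ge (n-1)/4$. Real-rootedness is the case $r = n$ of (a). The corners of the first three kinds of sets will come from perturbing a product of quadratic polynomials.

\begin{lemma}
\label{lemma:factor}
Let $D_1, \dots, D_m \in \R[X]$ be monic, quadratic and pairwise coprime, with product $D$. If $r_1, \dots, r_m \in \R[X]$ have degree at most $1$ and coefficients of absolute value at most $\rho$, with $\rho$ small enough, then
\begin{equation}
\label{eq:factor}
D + \sum_{i=1}^m r_i \frac{D}{D_i} = \prod_{i=1}^m (D_i + r_i + e_i),
\end{equation}
where the $e_i \in \R[X]$ have degree at most $1$ and coefficients $O(\rho^2)$. The implied constant depends only on the $D_i$.
\end{lemma}

\begin{proof}
Consider the map $\Phi(y) = \prod_i (D_i + y_i)$ from $m$-tuples of polynomials of degree at most $1$ to monic polynomials of degree $2m$. Its derivative at $0$ is $y \mapsto \sum_i y_i D/D_i$, which is bijective by the partial fraction decomposition. So $\Phi$ has a smooth local inverse. The left side of \eqref{eq:factor} is $\Phi(0) + \Phi'(0)(r_1, \dots, r_m)$, and the inverse sends it to $(r_1, \dots, r_m) + O(\rho^2)$.
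\end{proof}

\begin{proposition}
\label{prop:examples}
Let $S$ be one of the sets \textup{(a)--(d)}, with its number $m$. Let $K \subset \R$ be a field and let $Q \in K[X]$ be monic of degree $m$, with $m$ distinct roots in the interval $(0,1)$. Then $S$ has a corner of type $Q$ over $K$.
\end{proposition}

\begin{proof}
In the first three cases we specify $D_i$ and $r_i$, and write $P_u$ for the left side of \eqref{eq:factor}. It will be affine in $u$ and symmetric in the $\alpha_i$, so the map $u \mapsto P_u$ has coefficients in $K$. Put $\rho = \max_i |z_i|$. Condition \eqref{eq:region} gives $\rho < \delta$ and $\rho^2 < \delta |z_i|$. For small $\delta$, therefore, Lemma \ref{lemma:factor} applies, and each quantity $z_i + O(\rho^2)$ below has the sign of $z_i$.

(a) Take $D_i = (X - \alpha_i)^2$ and $r_i = \epsilon z_i$, with $\epsilon = \pm 1$. The $i$th factor in \eqref{eq:factor} has discriminant $-4\epsilon z_i + O(\rho^2)$, and its roots are close to $\alpha_i$. Hence the real roots of $P_u$ are simple and positive, and there are two for each $i$ with $\epsilon z_i < 0$. If $m = (n-r)/2$, we take
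$$
\epsilon = 1, \qquad \varphi(u) = (X+1)(X+2) \cdots (X+r) \, P_u.
$$
If $m = \lfloor r/2 \rfloor$, we take
$$
\epsilon = -1, \qquad \varphi(u) = (X+1)^{r-2m} (X^2+1)^{(n-r)/2} P_u.
$$
In both cases $\varphi(u)$ is monic of degree $n$, its real roots are simple, and there are exactly $r$ of them if and only if all the $z_i$ are positive.

(b) Use the map of (a) with $r = 0$. If all the $z_i$ are positive, then $P_u$ is positive on $\R$. Otherwise it has a simple real root and takes negative values.

(c) For Hurwitz stability take $D_i = X^2 + \alpha_i$ and $r_i = z_i X$. The $i$th factor has a positive constant term, and its coefficient of $X$ is $z_i + O(\rho^2)$. Its roots lie in the open left half-plane if and only if $z_i > 0$.

For Schur stability take $D_i = X^2 - 2\alpha_i X + 1$ and $r_i = -z_i$. Since $0 < \alpha_i < 1$, the $i$th factor has two conjugate nonreal roots. Their product is $1 - z_i + O(\rho^2)$, so they lie in the open unit disc if and only if $z_i > 0$.

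In both cases we set $\varphi(u) = (X + \frac12)^{n-2m} P_u$.

(d) Let $\varphi(u)$ be the Hankel matrix with $h_j = \sum_i z_i \alpha_i^j$. These are linear forms in $u$ over $K$. The quadratic form of this matrix is
$$
\sum_{j,l} h_{j+l} \, y_j y_l = \sum_{i=1}^m z_i \, (y_0 + y_1 \alpha_i + \dots + y_{m-1} \alpha_i^{m-1})^2.
$$
The $m$ linear forms on the right are independent, so it is positive definite if and only if all the $z_i$ are positive.
\end{proof}

\subsection{Combination of the two results}

Proposition \ref{prop:corner} restricts the constants of the tree, but Proposition \ref{prop:examples} lets us choose $Q$ after the tree is given. This removes the restriction.

\begin{theorem}
\label{thm:main}
Every computation tree, with arbitrary real constants, that decides one of the sets \textup{(a)--(d)} has cost at least $\log_2(m!)$. In particular, for even $n$, deciding whether a monic polynomial of degree $n$ has a real root has cost at least
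$$
\log_2((n/2)!) = \frac n2 \log_2 n - O(n).
$$
\end{theorem}

\begin{proof}
The constants of the tree generate a countable field $k \subset \R$. Choose $\alpha_1, \dots, \alpha_m \in (0,1)$ algebraically independent over $k$. Let $Q = \prod_i (X - \alpha_i)$, and let $K$ be generated over $k$ by the coefficients of $Q$. The Galois group of $Q$ over $K$ is the symmetric group $S_m$. The given tree is a tree over $K$, and the set it decides has a corner of type $Q$ over $K$ by Proposition \ref{prop:examples}. Proposition \ref{prop:corner} gives the bound.
\end{proof}

Together with Theorem \ref{thm:upper}, this determines the order of the complexity.

\begin{corollary}
The least cost of a tree that counts the distinct real roots of monic polynomials of degree $n$ is $\Theta(n \log n)$. The same holds for deciding Hurwitz stability and, for even $n$, for deciding whether there is a real root.
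\end{corollary}

\begin{remark}
Both answers to the last question have certificates that can be checked at cost $O(n)$. A real root is checked by Horner's rule. A monic polynomial without real roots can be written as $A^2 + B^2 + a$, with $a > 0$ and $\deg A, \deg B \le n/2$, and this identity is checked at $n+1$ fixed points. So deciding the question costs more than verifying either answer, by a factor of order at least $\log n$.
\end{remark}

\section{A lower bound for randomized trees}
\label{section:random}

A \emph{randomized tree} is a probability distribution on finitely many computation trees without square root nodes. It decides $S$ if, on each input, the answer is correct with probability at least $2/3$. Its cost is the largest cost of these trees.

Lemma \ref{lemma:signs} is no longer available, since the sign of a random product of the $z_i$ already detects a negative coordinate with probability $1/2$. We will show that the test functions nevertheless have a product whose Newton polytope has many vertices. By a theorem of M. A. Mkrtchyan and A. P. Yuzhakov \cite{MY}, vertices give independent homology classes; we include the short argument in the form we need. In place of B\'ezout's inequality we use the bound of J. Milnor \cite{milnor}: the Betti numbers of a subset of $\R^d$ defined by equations of degree at most $2$ have sum at most $2 \cdot 3^{d-1}$.

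\begin{theorem}
\label{thm:random}
Every randomized tree, with arbitrary real constants, that decides one of the sets \textup{(a)--(d)} has cost at least
$$
\frac12 \log_9 \big( \lceil m/3 \rceil ! \big) - \frac{3m}{2} = \Omega(n \log n).
$$
\end{theorem}

\begin{proof}
Choose $Q$ and $K$ as in the proof of Theorem \ref{thm:main}, where now $k$ contains the constants of all the trees. Thus $G = S_m$. We compose each tree with the map $\varphi$ of Proposition \ref{prop:examples}.

Let $u^{(0)} \in \HH^m$ be the point with $z_i = t^{w_i}$, for weights as in \eqref{eq:weights}. For $1 \le j < m$, let $u^{(j)}$ be obtained from it by changing the signs of $z_j$ and $z_{j+1}$. All these points satisfy \eqref{eq:region}, and each has algebraically independent coordinates over $\R$. As there are finitely many trees, the bound on the error probability is a first order statement and holds over $\HH$. For each $j \ge 1$, then, $u^{(0)}$ is accepted and $u^{(j)}$ is rejected with probability at least $1/3$. By averaging, one of the trees gives different answers on $u^{(0)}$ and $u^{(j)}$ for all $j$ in a set $J$ with $|J| \ge (m-1)/3$.

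Fix this tree, and let $s$ be the number of nonscalar nodes on the path of $u^{(0)}$. We regard the values on this path as rational functions in $K(u)$. For $j \in J$, the path of $u^{(j)}$ leaves it at a test of a nonzero function $g_j$, which has opposite signs at $u^{(0)}$ and $u^{(j)}$. Write each $g_j$ in lowest terms, and let $f \in K[u]$ be the product of all the numerators and denominators.

\smallskip
\emph{The exponents of $f$.}
Write a nonzero $p \in K[u]$ as a polynomial in $z_1, \dots, z_m$ with coefficients in $E$. The group $G$ fixes $p$ and induces all permutations of the $z_i$, so the set of exponents of $p$ is invariant under $S_m$. Let $\lambda(p)$ be the unique exponent $\lambda$ of $p$ that minimizes $\langle w, \lambda \rangle$. It satisfies $\lambda_1 \ge \dots \ge \lambda_m$, since otherwise exchanging two adjacent entries would lower $\langle w, \lambda \rangle$. The signs of $p(u^{(0)})$ and $p(u^{(j)})$ differ by the factor $(-1)^{\lambda_j + \lambda_{j+1}}$.

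For $j \in J$, it follows that $\lambda_j > \lambda_{j+1}$ for the numerator or the denominator of $g_j$. Since $\lambda(pq) = \lambda(p) + \lambda(q)$, the vector $\lambda(f)$ is nonincreasing and decreases strictly at each $j \in J$. It has at least $|J| + 1 \ge \lceil m/3 \rceil$ distinct entries. Its orbit $V$ under $S_m$ therefore satisfies
$$
|V| \ge \lceil m/3 \rceil ! \, .
$$
Each $\nu \in V$ is the unique exponent of $f$ that minimizes $\langle w^\nu, \cdot \rangle$, for a suitable permutation $w^\nu$ of $w$.

\smallskip
\emph{An upper bound for the Betti numbers.}
Let $Z \subset \C^m$ be the set of points at which the arithmetic along our path can be carried out without division by zero, and at which all the $z_i$ and all the $g_j$ are nonzero. It is a nonempty Zariski open set. Each $g_j$ is regular and nowhere zero on $Z$, so neither its numerator nor its denominator vanishes there. Thus $f$ has no zero in $Z$.

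Introduce a new variable for the result of each nonscalar node, and one for the inverse of each divisor, of each $z_i$ and of each $g_j$. This identifies $Z$ with a subset of $\C^M$ defined by equations of degree at most $2$, where $M \le 2s + 3m$. By Milnor's bound with $d = 2M$,
\begin{equation}
\label{eq:milnor}
\dim H_m(Z, \C) \le 9^{2s + 3m}.
\end{equation}

\smallskip
\emph{Independent cycles.}
For $\nu \in V$ and a small real $\tau > 0$, let $T_\nu$ be the torus given by $|z_i| = \tau^{w^\nu_i}$ for all $i$. The entries of $w^\nu$ are linearly independent over $\Q$. Hence, as $\tau \to 0$, any fixed nonzero polynomial has one term that dominates the sum of all the others on $T_\nu$. Applying this to a nonzero polynomial that vanishes on $\C^m \setminus Z$, we get $T_\nu \subset Z$ for small $\tau$. Applying it to $f$, whose dominant term is $a_\nu z^\nu$ with $a_\nu \neq 0$, we get the uniformly convergent expansion
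$$
\frac{z^\mu}{f} = \frac{z^{\mu - \nu}}{a_\nu} \sum_{l \ge 0} \Big( 1 - \frac{f}{a_\nu z^\nu} \Big)^l \qquad \text{on } T_\nu, \text{ for } \mu \in V.
$$
All monomials of $1 - f/(a_\nu z^\nu)$ have positive $w^\nu$-weight, and so does $z^{\mu - \nu}$ if $\mu \neq \nu$. The constant term of the expansion is therefore $0$ if $\mu \neq \nu$, and $1/a_\nu$ if $\mu = \nu$. This means that
$$
\int_{T_\nu} \frac{z^\mu}{f} \, \frac{dz_1}{z_1} \wedge \dots \wedge \frac{dz_m}{z_m}
$$
is nonzero exactly when $\mu = \nu$. The integrands are holomorphic $m$-forms on $Z$, and so they are closed. Hence the classes of the $T_\nu$ are linearly independent in $H_m(Z, \C)$. With \eqref{eq:milnor} we obtain $9^{2s+3m} \ge \lceil m/3 \rceil !$, which is the stated bound.
\end{proof}

\end{document}
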